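\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\zhat}{\widehat{\mathbb{Z}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wC}{\widetilde{C}}

\title[Explicit abelian varieties with surjective Galois representations]{Explicit abelian varieties with surjective adelic Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

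\begin{document}

\begin{abstract}
For every $g \geq 4$, we write down a principally polarized abelian variety of dimension $g$ over $\qq$ whose adelic Galois representation has image $\GSp_{2g}(\zhat)$. Such varieties were known to exist for all $g \geq 3$, but to our knowledge an example had been found only for $g = 3$. Ours are Prym varieties of trigonal curves given by a closed formula. Surjectivity is forced by congruences at ten primes, with no hypothesis at any other prime. The same method removes both the Goldbach-type hypothesis and the semistability hypothesis from a theorem of Anni and Dokchitser on hyperelliptic curves.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Let $P$ be a principally polarized abelian variety of dimension $g$ over a number field $K$. The action of $G_K = \Gal(\bar{K}/K)$ on the torsion points of $P$ gives the \textit{adelic representation}
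$$\rho_P : G_K \to \GSp_{2g}(\zhat).$$
Its multiplier is the cyclotomic character, so over $\qq$ it is surjective as soon as its image contains $\Sp_{2g}(\zhat)$.

Surjectivity over $\qq$ is impossible if $g \leq 2$ or if $P$ is a hyperelliptic Jacobian (\cite[Proposition 22]{Serre}, \cite[Proposition 2.5]{Zywina}), although there are examples over a cubic field for $g = 1$ \cite{Greicius} and $g = 2$ \cite{GL}. For every $g \geq 3$, varieties over $\qq$ with surjective $\rho_P$ exist, by work of Zureick-Brown and Zywina (see \cite[\S1]{Zywina}) and of Landesman, Swaminathan, Tao and Xu \cite{LSTXfamilies}. These arguments do not identify any particular variety. Zywina \cite{Zywina} found an explicit example for $g = 3$, using Serre's modularity conjecture and machine computation. We know of no example in any higher dimension, and the purpose of this paper is to give one in each.

Fix $g \geq 4$. Put $\delta = 0$ if $3 \mid g$ and $\delta = 1$ otherwise, and put $n = g - \delta$; then $3 \nmid n - 1 - \delta$. We consider polynomials
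\begin{equation} \label{eq family}
F(x, y) = A(x)y^3 + by + D(x), \qquad A(0) = 0, \quad \deg A \leq 1 + \delta, \quad \deg D \leq n,
\end{equation}
with $b$ a constant. We call $F$ \textit{nondegenerate} if both degree bounds are attained and the discriminant $-A(4b^3 + 27AD^2)$ is separable.

For nondegenerate $F$, let $C$ be the smooth projective model of $F(x, y) = 0$. The degree-$3$ map $x$ is totally ramified over $\infty$ and simply branched over the $2g + 2$ roots of the discriminant, one of which is $0$. Thus $C$ has genus $g$, and $x$ has odd order at exactly two points of $C$. The smooth projective model $\wC$ of $F(w^2, y) = 0$ is therefore a double cover of $C$ with two branch points, and it has genus $2g$. The Prym variety
$$P_F = \ker\big(\mathrm{Nm} : \Jac(\wC) \to \Jac(C)\big)$$
is a principally polarized abelian variety of dimension $g$ \cite[\S3]{Mumford}.

\subsection{Main result} \label{sec1.1}

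Choose distinct primes $q_1, \dots, q_8 > 2g + 1$ congruent to $677$ modulo $2520$, for instance the eight smallest. The congruence means that
\begin{equation} \label{eq q}
q_i \equiv 2 \pmod{45}, \qquad q_i \equiv 5 \pmod{56}.
\end{equation}
Let $S = \{2, 3, q_1, \dots, q_8\}$, let $\epsilon \in \{0, 1\}$ be the parity of $g$, and put
$$r = g - 1, \qquad m = g - 2\delta - 3\epsilon, \qquad A_0 = x(x + 1)^{\delta}, \qquad h_p(z) = z^r + pz + p.$$
Note that $r \geq 3$ and that $m \geq 0$ is even. For $p = 2, 3$ we define
$$F_p = x^2y^3 - h_p(x) \quad \text{if } \delta = 1, \qquad\qquad F_p = xy^3 - x^r h_p(1/x) \quad \text{if } \delta = 0.$$
For the other primes $q \in S$ we define
$$F_q = \begin{cases}
A_0y^3 + 2^{\delta}(-3q^4y + 2q^6 + q^7) + (x - 1)^2(x^{n - 2} - 2), & q = q_1, q_2, \\
A_0y^3 + q\big((x - 1)^3 - q^3\big)(x^{n - 3} - 2), & q = q_3, \\
A_0y^3 + qy + qx^2(x^{n - 2} - 2), & q = q_4, \\
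A_0y^3 + q^2(x + 1 + q)^{\delta}(x^3 - q^2)^{\epsilon}(x^m - q), & q = q_5, q_6, \\
x^{1 + \delta}y^3 + qy + x^n, & q = q_7, \\
x^{1 + \delta}y^3 + qy + x^{n - 3}(1 + qx^3), & q = q_8.
\end{cases}$$
All of these have the form (\ref{eq family}). We say that a polynomial $F$ over $K$ \textit{approximates} $F_p$ at $p$ if $c_pF \equiv F_p \pmod{p^{12}}$ for some embedding $K \hookrightarrow \qq_p$ and some $c_p \in \qq_p^{\times}$.

\begin{thm} \label{thm main}
Let $g \geq 4$, let $K$ be a number field, and let $F \in K[x, y]$ be a polynomial of the form (\ref{eq family}) which approximates $F_p$ at every $p \in S$. Then $F$ is nondegenerate, and the image of $\rho_{P_F}$ contains $\Sp_{2g}(\zhat)$.
\end{thm}

Taking $c_p = p^{12}$ gives the promised formula.

\begin{cor} \label{cor formula}
For every $g \geq 4$, the Prym variety $P_F / \qq$ attached to
$$F = \sum_{p \in S} p^{-12}F_p$$
has dimension $g$ and satisfies $\rho_{P_F}(G_{\qq}) = \GSp_{2g}(\zhat)$.
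\end{cor}

In \S\ref{sec2} we give a group-theoretic criterion and recall how the reduction of a curve controls its torsion. In \S\ref{sec3} we show that wild inertia at $2$ and $3$ leaves very few possibilities for a proper Galois image modulo any prime $\ell$. These are eliminated in \S\ref{sec4} using tame inertia at the $q_i$. The proof of Theorem \ref{thm main} is completed in \S\ref{sec5}, and \S\ref{sec6} contains the proof of the application which we describe next.

\subsection{Application to hyperelliptic curves} \label{sec1.2}

For the Jacobian of a curve $y^2 = f(x)$ of genus $g$ over $\qq$, the largest possible modulo-$\ell$ image is $\GSp_{2g}(\ff_\ell)$ for odd $\ell$ and the symmetric group $S_{2g + 2}$ for $\ell = 2$. Curves attaining all of these at once are given for $g = 2, 3$ in \cite{LSTXhyp}. Anni and Dokchitser \cite[Theorem 1.1]{AD} construct them whenever $2g + 2$ is a sum of two primes in two different ways, neither involving the largest prime below $2g + 2$. This hypothesis fails for $g = 4, 5, 7, 13$, and its validity for all large $g$ is a strengthening of the asymptotic Goldbach conjecture. Besides a congruence on $f$, their theorem also requires that $f$ have no triple root modulo any prime not dividing the modulus. We dispense with both requirements.

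Choose a monic $u \in \zz[x]$ of degree $g + 1$ whose reduction modulo $q_3$ is a product of distinct irreducible polynomials with degrees in $\{3, 5, 7\}$. Put $f_2 = xh_2(x)^2$ and
$$f_q = \begin{cases}
(x^2 - q)(x^{2g} - 1), & q = q_1, q_2, \\
u(x)^2 - q, & q = q_3, \\
(x^5 - q)(x^{2g - 3} - 1), & q = q_4, \\
x(x^{2g - 6\epsilon} - q)(1 - qx^7)^{\epsilon}, & q = q_5, q_6, \\
x(x^{2g} - q), & q = q_7, \\
(x^7 - q)(x^{2g - 5} - 1), & q = q_8.
\end{cases}$$

\begin{thm} \label{thm hyp}
Let $g \geq 4$, and let $f \in \qq[x]$ be a polynomial of degree $2g + 2$ which approximates $f_p$ at every $p \in S \smallsetminus \{3\}$, for example $f = \sum_p p^{-12}f_p$. Then $f$ is separable. The $\ell$-adic Galois image of the Jacobian of $y^2 = f(x)$ is $\GSp_{2g}(\zz_\ell)$ for every odd $\ell$, and the $2$-adic image is the inverse image of $S_{2g + 2}$ in $\GSp_{2g}(\zz_2)$.
\end{thm}

\begin{rmk}
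a) The strategy of proving irreducibility, primitivity and the presence of a transvection is that of Hall \cite{Hall}, and it is also used in \cite{Zywina}. The idea of obtaining these properties from prescribed tame, non-semistable reduction comes from \cite{AD}; Goodman \cite{Goodman} extended it to superelliptic curves.

b) In some dimensions tame local representations cannot be irreducible, which is why Goldbach's conjecture enters \cite{AD}. Konstantinou \cite{Kon} has shown that wild ramification gives absolutely irreducible rational Tate modules in every dimension over $\qq_2$ and $\qq_3$, and has used irreducibility in two residue characteristics to bound isogenies. We also use these two primes. However, we arrange for the local representation to have summands of dimensions $2g - 2$ and $2$, because this controls primitivity as well as irreducibility.

c) Our surjective examples are Prym varieties. We do not obtain Jacobians with surjective adelic representation: the double cover is needed in Proposition \ref{prop at 2}, on which the case $\ell = 3$ depends.
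\end{rmk}

\section{Preliminaries} \label{sec2}

Until \S\ref{sec6}, the polynomial $F$ is as in Theorem \ref{thm main}. When working at $p \in S$, we use the given embedding to let $G_p = \Gal(\bar{\qq}_p/\qq_p)$ act, we normalize the valuation by $v(p) = 1$, and we scale $F$ so that $F \equiv F_p \pmod{p^{12}}$. We write $\Phi_d$ for the $d$th cyclotomic polynomial and $\omega$ for a primitive cube root of unity.

\begin{lemma} \label{lemma nondeg}
The polynomial $F$ is nondegenerate.
\end{lemma}

\begin{proof}
The congruence at $q_1$ shows that $A$ and $D$ have the required degrees, that $A$ is separable, and that $b \neq 0$. It remains to exclude a multiple root $\xi$ of $4b^3 + 27AD^2$.

We work at $q = q_3$. Three roots of $AD$ are congruent to $1$, and their differences have valuation $1$; all the other roots are simple modulo $q$. Since $(AD^2)(\xi) = -4b^3/27 \neq 0$, we have $\sum_\alpha m_\alpha/(\xi - \alpha) = 0$, where $\alpha$ runs over the roots of $AD$ and $m_\alpha \in \{1, 2\}$. The maximum of $v(\xi - \alpha)$ is therefore attained twice, so it is at most $1$. This gives $v((AD^2)(\xi)) \leq 8$, whereas $v(b^3) \geq 36$.
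\end{proof}

Let $\iota$ be the involution $w \mapsto -w$ of $\wC$. For odd $\ell$, we put $V = P_F[\ell]$; this is the $(-1)$-eigenspace of $\iota$ on $\Jac(\wC)[\ell]$. For $\ell = 2$, we put $V = \Jac(C)[2]$. Pullback along a ramified double cover is injective, so it identifies this Galois module with $P_F[2]$. In both cases $V$ is a symplectic $\ff_\ell$-space of dimension $2g$.

\subsection{A criterion for large image} \label{sec2.1}

\begin{prop} \label{prop criterion}
Let $V$ be a symplectic $\ff_\ell$-space of dimension $2g \geq 8$, and let $G \subseteq \GSp(V)$ satisfy the following conditions.

(i) For some subgroup $H \subseteq G$, there is an orthogonal decomposition $V = V_1 \oplus V_2$ into $H$-modules such that $\dim V_2 = 2$ and every nonzero proper submodule of $V_1$ is Lagrangian in $V_1$.

(ii) The group $G$ contains a transvection.

(iii) The group $G$ stabilizes no line, no nondegenerate plane, and no isotropic subspace of dimension at least $g - 1$.

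(iv) The space $V$ is not an orthogonal sum of $g$ planes permuted by $G$.

Then the subgroup $R \lhd G$ generated by the transvections acts irreducibly. If $\ell$ is odd, then $R = \Sp(V)$. If $\ell = 2$, then $R$ is $\Sp(V)$, the orthogonal group of a quadratic form, or one of $S_{2g + 1}, S_{2g + 2}$ in its standard representation.
\end{prop}

\begin{proof}
The composition factors of the $H$-module $V_1$ have dimension at least $g - 1 > 2$. Hence every $H$-submodule $U \subseteq V$ equals $(U \cap V_1) \oplus (U \cap V_2)$.

Suppose that $U \neq V$ is a minimal nonzero $G$-submodule; it is either isotropic or nondegenerate. If it is isotropic, then $\dim U < g - 1$, so $U$ is a line in $V_2$. If it is nondegenerate, then it is $V_1$ or $V_2$, so $G$ stabilizes $V_2$. Both cases contradict (iii), and thus $G$ is irreducible.

Call $a \neq 0$ a \textit{center} if $G$ contains a transvection $v \mapsto v + c\langle v, a \rangle a$ with $c \neq 0$. The centers span $V$. Join two centers if they are not orthogonal, and let $V^{(1)}, \dots, V^{(k)}$ be the spans of the connected components. These subspaces are pairwise orthogonal, so $V$ is their direct sum, and $G$ permutes them transitively. By (iv) each has dimension at least $4$, so $2k \leq g$.

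Let $Z$ be the sum of the orthogonal projections of $V_2$ to the $V^{(i)}$. This is an $H$-submodule containing $V_2$, of dimension at most $2k \leq g$. Then $\dim(Z \cap V_1) \leq g - 2$, so $Z = V_2$. A nondegenerate plane is not an orthogonal sum of two lines, so $V_2$ lies in a single $V^{(i)}$. This $V^{(i)}$ is $H$-stable and is larger than $V_2$, so it has dimension at least $g + 1$. Therefore $k = 1$.

A nonzero $R$-submodule fails to be orthogonal to some center. It then contains that center, and by connectedness it contains all of them. So $R$ is irreducible. The remaining assertions are McLaughlin's classification of irreducible groups generated by transvections over prime fields \cite{McL67, McL69}.
\end{proof}

\subsection{Reduction of curves} \label{sec2.2}

Let $Z/\qq_p$ be a smooth projective geometrically connected curve of genus at least $2$, and let $\ell \neq p$. We describe its semistable reduction through its Berkovich space over $\mathbb{C}_p$ \cite{BPR}. Each point of type $2$ has a \textit{residue curve} over $\bar{\ff}_p$. Those of positive genus are the normalized components of positive genus in the stable reduction; let $B$ be the product of their Jacobians. The Berkovich space retracts onto the dual graph $\Gamma$, whose edge lengths are the moduli of the corresponding annuli. We use the following standard facts (\cite[Expos\'e IX]{SGA7}, \cite[\S9.2]{BLR}, \cite{DDM}).

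\smallskip
(R1) The genus of $Z$ is $\dim B + b_1(\Gamma)$. The module $T_\ell\Jac(Z)$ has a filtration with graded pieces $H^1(\Gamma, \zz_\ell)(1)$, $T_\ell B$ and $H_1(\Gamma, \zz_\ell)$, compatible with the natural actions of $G_p$ and of the automorphisms of $Z$.

(R2) If an element $\sigma$ of inertia acts trivially on the graded pieces, then $\sigma - 1$ is the map $H_1 \to H^1(1)$ given by $t_\ell(\sigma)$ times the length pairing on $H_1(\Gamma, \zz)$. Here $t_\ell$ is the $\ell$-adic tame character.

(R3) If no point of positive genus lies on a cycle of $\Gamma$, then $B$ is a direct factor of the generalized Jacobian of the stable reduction. Consequently $T_\ell B$ is a $G_p$-stable orthogonal direct summand of $T_\ell\Jac(Z)$.
\smallskip

We find residue curves by rescaling equations, in the manner of \cite{Dok}. Suppose that $X$ is a coordinate on a closed disc in the $x$-line, and that after a change of variable from $y$ to $Y$ a multiple of the equation is integral. Then each simple irreducible factor of its reduction which involves $Y$ defines the residue curve of a point above the disc. If the cover splits over an annulus, then each sheet gives an edge of the same length. Once the curves and cycles found in this way account for the whole genus, they determine $B$ and $H_1(\Gamma, \zz)$.

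For odd $p$, two observations let us pass from $C$ to $\wC$. First, the part of $C$ above a disc not containing $0$ has two copies in $\wC$, which $\iota$ interchanges. Second, suppose that a residue curve of genus $h$ above a disc centered at $0$ is a triple cover totally ramified over $X = 0, \infty$. Then the residue curve of $\wC$ above it is obtained by adjoining $W = \sqrt{X}$, and it has genus $2h$. Its $(-1)$-eigenspace thus contributes $2h$ to the dimension of $V$.

\section{Wild inertia} \label{sec3}

In this section $p \in \{2, 3\}$, and $\cW \subset G_p$ is the wild inertia group. We establish condition (i) of Proposition \ref{prop criterion} by finding $r$ conjugate elliptic residue curves on which $\cW$ acts through distinct characters.

\subsection{Conjugates modulo $p$th powers} \label{sec3.1}

Let $k$ be the maximal unramified extension of $\qq_p$, and let $E/k$ be an extension of degree $r$ with uniformizer $\pi$. Every unit of $E$ is congruent modulo $\pi^2$ to $u_0(1 + \kappa\pi)$ with $u_0, \kappa \in \mathcal{O}_k$. Sending it to the residue of $\kappa$ defines a homomorphism $\nu : \mathcal{O}_E^{\times} \to \bar{\ff}_p$, whose kernel does not depend on $\pi$.

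\begin{lemma} \label{lemma kummer}
Let $c \in E^{\times}$ have normalized valuation $j$ prime to $p$, and suppose that $\nu(c^r/p^j) \neq 0$. Let $\tau$ be a $k$-embedding of $E$ other than the identity, and let $L = E \cdot \tau(E)$.

a) The element $\tau(c)/c$ is not a $p$th power in any tame extension of $L$.

b) If $p = 3$, the same is true of $c\tau(c)$.
\end{lemma}

\begin{proof}
Units of $E$ have $j$th roots, so $c = \Pi^j$ for a uniformizer $\Pi$ with $\nu(\Pi^r/p) \neq 0$. We may therefore assume that $c = \Pi$. In this proof we normalize $v$ by $v(\Pi) = 1$, so that $v(p) = r$. We use the following fact: if $0 < v(t) < v(p)$ and the normalized valuation of $t$ in $L$ is prime to $p$, then $1 + t$ is not a $p$th power in any tame extension of $L$. Indeed, $1 + t = (1 + s)^p$ would force $v(t) = pv(s)$.

Write $\Pi^r = pU(\Pi)$ with $U \in \mathcal{O}_k[X]$; then $U(0)$ and $U'(0)$ are units. The element $z = \tau(\Pi)/\Pi \neq 1$ generates $L$ over $E$, and it satisfies
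\begin{equation} \label{eq z}
z^r - 1 = \frac{U(\Pi z) - U(\Pi)}{U(\Pi)} = \kappa\Pi(z - 1)\big(1 + O(\Pi)\big), \qquad \kappa \in \mathcal{O}_k^{\times}.
\end{equation}
Write $r = p^ar'$ with $p \nmid r'$, and write $z = \zeta(1 + t)$ with $\zeta^{r'} = 1$ and $v(t) > 0$. The $r$ ratios $\tau'(\Pi)/\Pi$ are the roots of a polynomial over $E$ which reduces to $Z^r - 1$, and the conjugates of $z$ over $E$ all have the same residue. So $[L : E] \leq p^a$, and $[L : E] \leq p^a - 1$ if $\zeta = 1$.

We have $z^r - 1 = (1 + t^{p^a})^{r'} - 1 + O(pt)$. Comparing valuations in (\ref{eq z}) gives $v(t) = 1/p^a$ if $\zeta \neq 1$, and $v(t) = 1/(p^a - 1)$ if $\zeta = 1$. In either case $t$ is a uniformizer of $L$. As $\zeta$ is a $p$th power, this proves (a).

For (b), we have $\Pi\tau(\Pi) = \Pi^2z$. If $a = 0$ or $\zeta = 1$, its normalized valuation in $L$ is prime to $3$, and we are done. Otherwise $z^r - 1 = (z^{r/3} - 1)^3(1 + O(\Pi))$. Up to cubes and factors $1 + O(\Pi)$, equation (\ref{eq z}) then identifies $\Pi$ with $(z - 1)^{-1}$, and hence $\Pi^2z$ with
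$$\frac{z(z - 1)}{\zeta(\zeta - 1)} = 1 + \frac{2\zeta - 1}{\zeta - 1}\,t + \frac{\zeta}{\zeta - 1}\,t^2.$$
The coefficient of $t^2$ is a unit, the coefficient of $t$ is a unit or is divisible by $3$, and $v(\Pi) \geq 3v(t)$. So $\Pi^2z$ is a cube times $1 + t'$, where $t'$ has normalized valuation $1$ or $2$ in $L$.
\end{proof}

Now let $\cR$ be the set of roots of an Eisenstein polynomial of degree $r$ over $\qq_p$. Let $c_\pi \in \qq_p(\pi)$, for $\pi \in \cR$, be the conjugates of an element satisfying the hypotheses of Lemma \ref{lemma kummer}. Write $\cW_\pi \subseteq \cW$ for the stabilizer of $\pi$, and let $\psi_\pi : \cW_\pi \to \mu_p$ be the Kummer character of $c_\pi$. The lemma says that
\begin{equation} \label{eq distinct}
\psi_\pi \neq \psi_{\pi'}^{\pm 1} \quad \text{on } \cW_\pi \cap \cW_{\pi'} \qquad \text{whenever } \pi \neq \pi'.
\end{equation}
For $\ell \neq p$, we view $\mu_p$ inside $\bar{\ff}_\ell$ and put
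$$M = \bigoplus_{\pi \in \cW \backslash \cR} \Ind_{\cW_\pi}^{\cW}\big(\psi_\pi \oplus \psi_\pi^{-1}\big).$$
This has dimension $2g - 2$. Recall that representations of $\cW$ over $\bar{\ff}_\ell$ are semisimple.

\begin{lemma} \label{lemma module}
Let $V$ be the $\ell$-torsion of a principally polarized abelian variety of dimension $g$ over $\qq_p$, with $\ell \neq p$. Suppose that $M$ is a subquotient of the $\cW$-module $V \otimes \bar{\ff}_\ell$. Then the image $H$ of $G_p$ satisfies condition (i) of Proposition \ref{prop criterion}. If $p = 3$ and $\ell \equiv 2 \pmod 3$, then $V_1$ is irreducible.
\end{lemma}

\begin{proof}
By (\ref{eq distinct}) and Mackey's formula, each $\Ind\,\psi_\pi^{\pm 1}$ is irreducible, and those belonging to different $\cW$-orbits in $\cR$ are not isomorphic. Since $G_p$ is transitive on $\cR$, the distinct $G_p$-conjugates of any one of them have total dimension at least $r > 2$. A complement of $M$ has dimension $2$ and a $G_p$-invariant isomorphism class, so it has no constituent in common with $M$.

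Thus $M$ is a sum of isotypic components of $V \otimes \bar{\ff}_\ell$. The set of its constituents is stable under $G_p$, under duality and under $\Gal(\bar{\ff}_\ell/\ff_\ell)$. We obtain an orthogonal decomposition $V = V_1 \oplus V_2$ of $G_p$-modules with $V_1 \otimes \bar{\ff}_\ell \cong M$.

Let $U_\pi \subseteq V_1$ be the part on which $\cW_\pi$ acts through $\psi_\pi^{\pm 1}$. By (\ref{eq distinct}), the $U_\pi$ are pairwise orthogonal planes with direct sum $V_1$, and the projection onto $U_\pi$ is given by an element of the group algebra of $\cW_\pi$. So any $G_p$-submodule $U \subseteq V_1$ is the direct sum of the spaces $U \cap U_\pi$, which $G_p$ permutes transitively. If $U$ is nonzero and proper, these spaces are lines and $U$ is Lagrangian.

Finally, $\psi_\pi \neq 1$ by (\ref{eq distinct}). If $p = 3$ and $\omega \notin \ff_\ell$, it follows that $U_\pi$ has no $\cW_\pi$-stable line.
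\end{proof}

\subsection{The images of $G_3$ and $G_2$} \label{sec3.2}

Put $z = x$ and $e = -2$ if $\delta = 1$, and put $z = 1/x$ and $e = 1 - r$ if $\delta = 0$. In both cases
$$F_p = x^{1 + \delta}\big(y^3 - \phi(z)\big), \qquad \phi(z) = z^eh_p(z).$$
On the discs used below we have $v(z) = 1/r$ and $v(y) \geq 0$, so $F - F_p$ has valuation at least $10$. We divide the equation only by elements of valuation at most $4$. Hence we may compute the reductions using $F_p$. The appearance of components at the critical points of $\phi$ in the next proof is a familiar feature of cyclic covers of degree $p$; compare \cite{LM}.

\begin{prop} \label{prop at 3}
For $\ell \neq 3$, the image of $G_3$ satisfies condition (i) of Proposition \ref{prop criterion}. If $\ell \equiv 2 \pmod 3$, then $V_1$ is irreducible.
\end{prop}

\begin{proof}
We have $3 \nmid e(r + e)$, and $3 \mid r$ only if $e = -2$. Let $\cR$ be the set of roots of
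$$Q(z) = z^{1 - e}\phi'(z) = (r + e)z^r + 3(e + 1)z + 3e,$$
which is a unit times an Eisenstein polynomial. For $\pi \in \cR$, put $c_\pi = \phi(\pi) = \pi^eh_3(\pi)$. We have
$$h_3(\pi) = \frac{3(r + (r - 1)\pi)}{r + e}, \qquad \nu(\pi^r/3) = \frac{e + 1}{e}.$$
If $3 \nmid r$, then $c_\pi$ has normalized valuation $j = r + e$, and $\nu(c_\pi^r/3^j) = (e + 1) + (r - 1) \neq 0$. If $3 \mid r$, then $j = r - 1$, and $\nu(c_\pi^r/3^j) = j\,\nu(\pi^r/3) \neq 0$. So Lemma \ref{lemma kummer} applies.

Both $h_3(\pi)$ and $\pi Q'(\pi)$ have valuation $1$ if $3 \nmid r$, and both have valuation $1 + 1/r$ if $3 \mid r$. It follows that
$$\phi(\pi(1 + t)) = c_\pi\Big(1 + \sum_{i \geq 2} \beta_it^i\Big), \qquad v(\beta_i) \geq -\frac{1}{r},$$
where $\beta_2 = \pi Q'(\pi)/2h_3(\pi)$ is a unit. Put $\lambda = \sqrt{-3}$, and substitute $t = \lambda^{3/2}X$ and $y = c_\pi^{1/3}(1 + \lambda Y)$. We have $(1 + \lambda Y)^3 = 1 + \lambda^3(Y^3 - Y - \lambda Y^2)$, and the terms with $i \geq 3$ have valuation at least $9/4 - 1/r > 3/2$. The reduction is therefore the curve of genus $1$
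$$Y^3 - Y = \bar{\beta}_2X^2.$$
The $r$ discs $v(z/\pi - 1) \geq 3/4$ are distinct, because $\sum_{\pi' \neq \pi} v(\pi'/\pi - 1) = v(\pi Q'(\pi)) - 1 \leq 1/r$.

An element $\sigma \in \cW_\pi$ fixes $X$, and it acts on the residue curve by translating $Y$ by the residue of $(\psi_\pi(\sigma)^{-1} - 1)/\lambda$. A nonzero translation has order $3$ and rational quotient. So $\cW_\pi$ acts on the $\ell$-torsion of this curve through $\psi_\pi \oplus \psi_\pi^{-1}$. The curve has two copies in $\wC$, and $\cW_\pi$ fixes each because it is a pro-$3$ group. By (R1), the module $M$ is a subquotient of $V \otimes \bar{\ff}_\ell$ both for $\ell = 2$ and for $\ell \geq 5$. Now apply Lemma \ref{lemma module}.
\end{proof}

\begin{prop} \label{prop at 2}
For odd $\ell$, the image of $G_2$ satisfies condition (i) of Proposition \ref{prop criterion}.
\end{prop}

\begin{proof}
Let $\cR$ be the set of roots of $h_2$, and put $c_\pi = \pi$. Since $\pi^r/2 = -1 - \pi$, Lemma \ref{lemma kummer} applies. We have $\phi(\pi(1 + t)) = \pi^e\sum_{i \geq 1} \gamma_it^i$ with $v(\gamma_i) \geq 1$, and $\gamma_1 = \pi h_2'(\pi)$ has valuation at most $1 + 1/r$.

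On $\wC$ we can write $z = s^2$ with $s = w^{\pm 1}$. Substitute $s = \sqrt{\pi}(1 + 2X)$, so that $t = 4(X^2 + X)$, and substitute $y = (4\pi^e\gamma_1)^{1/3}Y$. The reduction is the curve of genus $1$
$$Y^3 = X^2 + X.$$
As before, $v(\pi'/\pi - 1) \leq 1/r$ for $\pi' \neq \pi$, so we obtain $r$ distinct residue curves. The involution $\iota$ acts on each by $X \mapsto X + 1$, and hence by $-1$ on its Jacobian. An element $\sigma \in \cW_\pi$ fixes $Y$. It acts in the same way as $\iota$ if $\sigma(\sqrt{\pi}) = -\sqrt{\pi}$, and trivially otherwise. So $M$ is a subquotient of $V \otimes \bar{\ff}_\ell$, and Lemma \ref{lemma module} applies.
\end{proof}

\section{Tame inertia} \label{sec4}

In this section $q$ is one of the $q_i$ and $\ell \neq q$. Since $q > 2g + 1$ and the traces of inertia are rational \cite[Expos\'e IX, 4.3]{SGA7}, wild inertia acts trivially on the Tate module of a $g$-dimensional abelian variety. Let $\sigma$ lift a topological generator of tame inertia, and let $\varphi$ be a Frobenius element. Then $\sigma$ acts on $V$ symplectically and $\varphi\sigma\varphi^{-1} = \sigma^q$ on $V$. In particular,
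\begin{equation} \label{eq frob}
\lambda^q = \lambda \ \ \text{on a $G_q$-stable line}, \qquad \lambda^q = \lambda^{\pm 1} \ \ \text{on a $G_q$-stable nondegenerate plane}
\end{equation}
for each eigenvalue $\lambda$ of $\sigma$ on that subspace.

After a substitution $x = q^{\alpha}X$, $y = q^{\beta}Y$, $w = q^{\alpha/2}W$, the element $\sigma$ multiplies $X$, $Y$ and $W$ by roots of unity whose orders are the denominators of $\alpha$, $\beta$ and $\alpha/2$. In every substitution except the very last, we have $v(x) \geq 0$ and $v(y) \geq -1/4$, and we divide by an element of valuation at most $7$. So $F$ and $F_q$ have the same reduction. We use freely that a cyclic triple cover of the line with $d$ branch points has genus $d - 2$.

\subsection{Transvections and elements of order $3$ and $5$} \label{sec4.1}

\begin{lemma} \label{lemma transvection}
For $q = q_1, q_2$, the element $\sigma$ acts on $V$ as a transvection.
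\end{lemma}

\begin{proof}
Above the unit disc we have the cyclic cover $A_0y^3 + (x - 1)^2(x^{n - 2} - 2) = 0$. It has $g + 1$ branch points and genus $g - 1$, and inertia acts trivially on it. Putting $x = 1 + q^3X$ and $y = q^2Y$ gives
$$q^{-6}F \equiv 2^{\delta}\big((Y - 1)^2(Y + 2) + q\big) - X^2 \pmod{q^3}.$$
There is one point above the disc $v(X) \geq 0$. Putting $X = q^{\alpha}X'$ and $Y = 1 + q^{\alpha}Y'$ gives the pair of lines $3 \cdot 2^{\delta}Y'^2 = X'^2$ for $0 < \alpha < 1/2$, and an irreducible conic for $\alpha = 1/2$. We thus get a cycle of length $1$, whose two edges are fixed by inertia. This accounts for the genus of $C$.

In $\wC$ there are two disjoint copies of the cycle, interchanged by $\iota$. The claim now follows from (R2), applied to $C$ if $\ell = 2$ and to $\wC$ otherwise.
\end{proof}

By a \textit{theta graph} we mean two vertices joined by three edges of length $1$. Its length pairing has determinant $3$, and a cyclic permutation of its edges has characteristic polynomial $\Phi_3$ on its first homology.

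\begin{lemma} \label{lemma theta}
Let $q = q_3$ and $\ell \neq 3$.

a) The characteristic polynomial of $\sigma$ on $V$ is $\Phi_3^g$. Moreover $(\sigma^3 - 1)^2 = 0$ and $\sigma^3 \neq 1$ on $V$.

b) There is no $G_q$-stable line in $V$.

c) If $\ell \geq 5$, then $V$ is not an orthogonal sum of planes permuted by $\sigma$.
\end{lemma}

\begin{proof}
Putting $y = q^{1/3}Y$ gives a cyclic cover of genus $g - 3$ above the unit disc. Putting $x = 1 + q^{\alpha}X$ and $y = q^{\alpha + 1/3}Y$ gives the three lines $2^{\delta}Y^3 = X^3$ for $0 < \alpha < 1$, and the genus-$1$ curve $2^{\delta}Y^3 = X^3 - 1$ for $\alpha = 1$. These form a theta graph and account for the genus of $C$. The element $\sigma$ permutes the edges cyclically, and it acts on each residue curve as a deck transformation of order $3$ with rational quotient. The same is true on $\wC$, where the theta graph and the genus-$1$ curve occur twice. Part (a) follows from (R1) and from (R2) applied to $\sigma^3$.

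Part (b) follows from (\ref{eq frob}), since $q \equiv 2 \pmod 3$.

Suppose that $\sigma$ permutes the planes of an orthogonal decomposition. On the sum of a cycle of $s$ planes, the minimal polynomial of $\sigma$ is a polynomial in $T^s$. It divides $\Phi_3^2$, so $s \leq 4 < \ell$ and $\{\omega, \omega^2\}$ contains a coset of $\mu_s$. This forces $s = 1$. On each plane $\sigma$ then has determinant $1$, so its eigenvalues are $\omega$ and $\omega^2$. Hence $\sigma^3 = 1$, contradicting (a).
\end{proof}

\begin{lemma} \label{lemma five}
Let $q = q_4$.

a) On $V$, the element $\sigma^2$ has order dividing $15$ and characteristic polynomial $\Phi_5\Phi_3^{g - 2}$.

b) If $\ell \neq 5$, then every $G_q$-stable isotropic subspace has dimension at most $g - 2$.

c) If $\ell \equiv \pm 2 \pmod 5$, then $V$ is not an orthogonal sum of planes permuted by $\sigma$.
\end{lemma}

\begin{proof}
Putting $y = q^{1/3}Y$ gives a cyclic cover of genus $g - 2$ above the unit disc, on which $\sigma$ acts as a deck transformation of order $3$. Putting $x = q^{1/5}X$ and $y = q^{2/5}Y$ gives
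$$XY^3 + Y - 2X^2 = 0.$$
This curve is totally ramified over $\infty$ and simply branched over $0$ and five other points, so it has genus $2$. The residue curve of $\wC$ above it has genus $4$. On the latter, $\sigma^2$ has order $5$ and fixes the four points over $W = 0, \infty$, so the quotient is rational by the Riemann--Hurwitz formula. We have accounted for the whole genus, and (a) follows.

Let $\ell \neq 5$ and $\tau = \sigma^6$. Then $V$ is the orthogonal sum of $V^{\tau}$ and the $4$-dimensional space $(\tau - 1)V$. The latter is $G_q$-irreducible, because $q$ is a primitive root modulo $5$ and so $\varphi$ permutes the four eigenlines of $\tau$ transitively. A stable isotropic subspace therefore lies in $V^{\tau}$, which proves (b).

If $\ell \equiv \pm 2 \pmod 5$, then $\SL_2(\ff_\ell)$ has no element of order $5$. So $\tau$ would have to move at least five planes of a decomposition as in (c), and $\tau - 1$ would have rank at least $8$.
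\end{proof}

\subsection{Stable planes} \label{sec4.2}

\begin{lemma} \label{lemma plane}
For $q = q_5, q_6$ and $\ell \neq 3$, there is no $G_q$-stable nondegenerate plane in $V$.
\end{lemma}

\begin{proof}
The reduction has up to three relevant parts.

If $m > 0$, put $j = 3\epsilon - 1$, $x = q^{1/m}X$ and $y = q^{1 + j/(3m)}Y$. We get $Y^3 = -X^j(X^m - 1)$, which has genus $m$ because $3 \nmid j(j + m)$. The element $\sigma^m$ fixes $X$, multiplies $Y$ by $\omega^{\pm 1}$, and negates $W$. On the corresponding part $V'$ of $V$, the eigenvalues of $\sigma^m$ are therefore $-\omega^{\pm 1}$.

If $\epsilon = 1$, put $x = q^{2/3}X$. After a substitution $y = q^{\beta}Y$ in which $\beta$ has denominator $9$, we get the genus-$3$ curve $XY^3 = \pm(X^3 - 1)$. The element $\sigma^3$ fixes $W$ and multiplies $Y$ by $\omega^{\pm 1}$. On the corresponding part $V''$, the eigenvalues of $\sigma$ therefore have order $9$.

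If $\delta = 1$, put $x = -1 + q^{\alpha}X$ and $y = q^{2/3}Y$. For $\alpha = 0$ and for $\alpha = 1$ we get an irreducible curve of genus $0$, and for $0 < \alpha < 1$ we get $Y^3 = \pm 1$. This is a theta graph whose edges $\sigma$ permutes cyclically. It contributes a $4$-dimensional part $V'''$, on which $\sigma$ has characteristic polynomial $\Phi_3^2$ and $\sigma^3 - 1$ has rank $2$. Over $\bar{\ff}_\ell$, this part consists of two Jordan blocks of size $2$.

Since $m + 3\epsilon + 2\delta = g$, fact (R3) gives $V = V' \oplus V'' \oplus V'''$, with absent parts taken to be $0$. Suppose that $U$ is a stable nondegenerate plane. Then $U$ is a direct summand of $V$ as an $\ff_\ell[\sigma]$-module.

Let $\ell \geq 5$. As $m$ is even, the eigenvalues on $V'$ have order divisible by $12$. Neither $12$ nor $9$ divides $q \pm 1$, so (\ref{eq frob}) shows that $U \subseteq V'''$. But $\sigma$ then has the distinct eigenvalues $\omega^{\pm 1}$ on $U$, and $V'''$ has no such summand.

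Let $\ell = 2$. Since $1$ is not an eigenvalue, $\sigma$ has order $3$ on $U$. By the Krull--Schmidt theorem, $U$ is isomorphic to a summand of $V'$. Now $\tau = \sigma^{3m/2}$ acts on the genus-$m$ curve as an involution with $X \mapsto -X$, so it has exactly two fixed points. The quotient has genus $m/2$. Pullback from the quotient is injective, and dually the norm is surjective on $2$-torsion. So $1 + \tau$ has rank $m$ on the $2m$-dimensional space $V'$, which is therefore a free $\ff_2[\langle \tau \rangle]$-module. It cannot have the summand $U$, on which $\tau$ acts trivially.
\end{proof}

\begin{lemma} \label{lemma mod 3}
Let $\ell = 3$. There is no $G_{q_7}$-stable line in $V$, and at least one of $G_{q_7}, G_{q_8}$ stabilizes no nondegenerate plane.
\end{lemma}

\begin{proof}
The eigenvalues of elements of $\SL_2(\ff_3)$ lie in $\mu_4$. We use $q_8$ only when $\delta = 1$ and $g$ is odd. Put $s = n$ if $q = q_7$ and $s = n - 3$ if $q = q_8$; then $s \geq 1$, and $N = 2s + 1 + \delta$ is prime to $3$. The substitution $x = q^{3/N}X$, $y = q^{3s/N - 1}Y$ gives
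$$X^{1 + \delta}Y^3 + Y + X^s = 0.$$
This curve is totally ramified over $\infty$ and simply branched over the $N$ roots of $4 + 27X^N$. Over $0$ it is simply branched if $\delta = 0$ and unramified if $\delta = 1$. So it has genus $s$. The residue curve of $\wC$ above it is unramified over $W = 0$ and has genus $N - 1$. It thus contributes a part of dimension $2(s + \delta)$ to $V$. The element $\sigma^N$ acts on this curve as $\iota$, and hence acts on this part as $-1$. For $q = q_7$, this part is all of $V$.

Suppose that $q = q_7$ and $\delta = 0$. Then $N$ is prime to $6$. The automorphism $\sigma^2$ has order $N$ and fixes the four points over $W = 0, \infty$, so its quotient is rational. Thus $\sigma^2$ fixes no nonzero vector of $V$, and $\sigma$ has no eigenvalue in $\mu_4$. This proves the lemma for $\delta = 0$.

Suppose that $q = q_7$ and $\delta = 1$. Then $\sigma^{2g} = -1$. So $\pm 1$ is not an eigenvalue, and if $g$ is even there is no eigenvalue in $\mu_4$.

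Finally, suppose that $\delta = 1$, that $g$ is odd, and that $q = q_8$. Then $4 \mid N = 2(g - 3)$, so $\sigma$ has no eigenvalue in $\mu_4$ on the part just found, which has dimension $2g - 6$. Put $x = q^{-1/3}X$ and $y = q^{(2 - s)/9}Y$. Then $q^{s/3}(F - F_q)$ has valuation at least $11$, and we obtain the genus-$3$ curve $Y^3 = -X^{s - 2}(1 + X^3)$. The element $\sigma^6$ fixes $W$ and multiplies $Y$ by $\omega^{\pm 1}$. Hence $\sigma^2$ makes the remaining part of $T_3P_F$ a free module of rank $1$ over $\zz_3[T]/(\Phi_9)$. Its reduction $\ff_3[T]/(T - 1)^6$ is indecomposable. A stable nondegenerate plane would be a direct summand of it, so there is none.
\end{proof}

\section{Lifting to $\zhat$} \label{sec5}

\begin{prop} \label{prop mod l}
For every prime $\ell$, the image $G$ of $G_K$ in $\GSp(V)$ contains $\Sp(V)$.
\end{prop}

\begin{proof}
We check the conditions of Proposition \ref{prop criterion}, keeping (\ref{eq q}) in mind. Condition (i) holds by Propositions \ref{prop at 3} and \ref{prop at 2}. Condition (ii) holds by Lemma \ref{lemma transvection}, applied at one of $q_1, q_2$ different from $\ell$.

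Stable lines are excluded by Lemma \ref{lemma theta}(b) for $\ell \neq 3, q_3$, by Lemma \ref{lemma mod 3} for $\ell = 3$, and by Lemma \ref{lemma five}(a) for $\ell = q_3$, since $\Phi_3\Phi_5$ has no root in $\ff_{q_3}$. Stable nondegenerate planes are excluded by Lemmas \ref{lemma plane} and \ref{lemma mod 3}. Stable isotropic subspaces of dimension at least $g - 1$ are excluded for $\ell \equiv 2 \pmod 3$ by the irreducibility of $V_1$ in Proposition \ref{prop at 3}. Every other $\ell$ is different from $5$ and $q_4$, so Lemma \ref{lemma five}(b) excludes them. This proves (iii).

Condition (iv) holds by Lemma \ref{lemma five}(c) for $\ell \in \{2, 3, q_3\}$ and by Lemma \ref{lemma theta}(c) for all other $\ell$. The proposition follows for odd $\ell$.

Let $\ell = 2$. By Lemmas \ref{lemma theta}(a) and \ref{lemma five}(a), the group $G$ contains an element $\gamma$ of order $3$ with characteristic polynomial $\Phi_3^g$, and an element $\gamma'$ of order $15$ with characteristic polynomial $\Phi_5\Phi_3^{g - 2}$.

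Suppose that $R$ is $S_{2g + 1}$ or $S_{2g + 2}$. All automorphisms of $R$ are inner, and an element centralizing $R$ fixes every center and so is trivial. Hence $G = R$. But then $\gamma$ is a product of at most $2(2g + 2)/3 < 2g$ transpositions. These act as transvections, so $\gamma$ fixes a nonzero vector, a contradiction.

Suppose that $R$ is an orthogonal group. Its invariant quadratic form is unique by irreducibility, so $G$ preserves it. A nondegenerate quadratic space of dimension $2h$ and Arf invariant $a$ has $2^{2h - 1} + (-1)^a2^{h - 1} - 1$ nonzero singular vectors. If it has an isometry of order $3$ without nonzero fixed vectors, this number is divisible by $3$, which gives $a \equiv h \pmod 2$. If $h = 2$ and it has an isometry of order $5$, the number is divisible by $5$, which gives $a = 1$. So $\gamma$ shows that the Arf invariant of $V$ is $g$ modulo $2$, while $\gamma'$ shows that it is $1 + (g - 2)$. This contradiction leaves only $R = \Sp(V)$.
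\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Nondegeneracy is Lemma \ref{lemma nondeg}. By Proposition \ref{prop mod l}, the Galois image on $P_F[\ell]$ contains $\Sp_{2g}(\ff_\ell)$ for every $\ell$; for $\ell = 2$ this follows from $P_F[2] \cong \Jac(C)[2]$ by comparing orders. These groups are perfect. So the closed commutator subgroup of $\rho_{P_F}(G_K)$, which lies in $\Sp_{2g}(\zhat)$, maps onto $\Sp_{2g}(\ff_\ell)$ for every $\ell$. For $g \geq 3$, the only closed subgroup of $\Sp_{2g}(\zhat)$ with this property is the whole group \cite[Lemma 2.4]{Zywina}.
\end{proof}

\section{An application} \label{sec6}

We now prove Theorem \ref{thm hyp} by applying Proposition \ref{prop criterion} to hyperelliptic curves.

\begin{proof}[Proof of Theorem \ref{thm hyp}]
Over an unramified extension of $\qq_{q_3}$, the polynomial $f$ is a constant times a product of $g + 1$ shifted Eisenstein quadratics with distinct reductions, so it is separable. Let $J$ be the Jacobian of $y^2 = f(x)$. In the first four steps, $\ell$ is odd and $V = J[\ell]$. Replacing $f$ by $c_pf$ twists the action of $G_p$ by a quadratic character. This does not change which subspaces are stable or permuted, and the square of $\pm$ a transvection is a transvection. So at each $p$ we may assume that $f \equiv f_p \pmod{p^{12}}$. We use the notation of \S\ref{sec4}, always at a prime $q \neq \ell$.

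\textbf{Step 1: conditions (i) and (ii).} Let $p = 2$, and let $\cR$ and $\psi_\pi$ be as in Proposition \ref{prop at 2}. On the annulus $2 < v(x/\pi - 1) < 3$ we have $v(xh_2(x)^2) < 8 + 3/r \leq 9$. So on this annulus $f = \pi h_2(x)^2(1 + \eta)$ with $v(\eta) > 2$, and $1 + \eta$ has a unique square root of the form $1 + \eta'$ with $v(\eta') > 1$. The annulus therefore has two preimages $e_\pi^{\pm}$, given by $y = \pm\sqrt{\pi}\,h_2(x)(1 + \eta')$, and $\cW_\pi$ permutes them through $\psi_\pi$.

Each of the $r$ inner discs contains two roots of $f$, and the region outside all the annuli contains the remaining four. So each of these $r + 1$ regions has connected preimage. It follows that the cocycles $e_\pi^+ - e_\pi^-$ are independent in $H^1(\Gamma, \ff_\ell)$. They span a copy of $\bigoplus_{\pi \in \cW \backslash \cR} \Ind\,\psi_\pi$, and by duality a second copy occurs in $H_1(\Gamma, \ff_\ell)$. Lemma \ref{lemma module} now gives (i).

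At $q_1$ and $q_2$, the equation defines a regular model whose special fiber is irreducible with one node. So (ii) follows from (R2).

\textbf{Step 2: elements of order $5$ and $7$.} Let $(q, d)$ be $(q_4, 5)$ or $(q_8, 7)$. Above the unit disc there is a residue curve of genus $g - (d - 1)/2$ with trivial action of inertia. Putting $x = q^{1/d}X$ gives the curve $Y^2 = 1 - X^d$, on which $\tau = \sigma^2$ has order $d$. If $\ell \neq d$, then $(\tau - 1)V$ is nondegenerate of dimension $d - 1$, and it is $G_q$-irreducible because $q$ is a primitive root modulo $d$. At least one of the two pairs is available for each $\ell$. As in Lemma \ref{lemma five}(b), this excludes stable isotropic subspaces of dimension at least $g - 1$.

The argument of Lemma \ref{lemma five}(c) gives (iv) whenever $d \nmid \#\SL_2(\ff_\ell)$. Taking $d = 5$ covers $\ell = 3, 7, q_3$, and taking $d = 7$ covers $\ell = 5$.

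\textbf{Step 3: condition (iv) for the other primes.} Let $\ell > 7$ and $q = q_3$. The reduction consists of the two rational curves $y = \pm u(x)$, joined by $g + 1$ edges of length $1$ indexed by the roots of $u$ modulo $q$. So $H_1(\Gamma, \ff_\ell)$ is the space of vectors in $\ff_\ell^{g + 1}$ with sum $0$, equipped with the standard form. By (R2), we have $(\sigma - 1)^2 = 0$, and $L = V/\ker(\sigma - 1)$ is the quotient of this space by its radical. The element $\varphi$ permutes the edges with order dividing $105$ and fixes none of them. Its Brauer character on $L$ is therefore $-1$ if $\ell \nmid g + 1$, and $-2$ otherwise.

Suppose that $V$ is an orthogonal sum of planes permuted by $G_q$. Since $\sigma$ has order $\ell$ and $(\sigma - 1)^2 = 0$, it fixes each plane. Then $L$ is an orthogonal sum of nondegenerate lines permuted by $\varphi$. Being an isometry of odd order, $\varphi$ acts trivially on every line that it fixes. Its Brauer character is thus the number of fixed lines, which is nonnegative. This is a contradiction.

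\textbf{Step 4: lines and planes.} Let $q$ be $q_5$ or $q_6$, and put $N = 2g - 6\epsilon$, a positive multiple of $4$. Putting $x = q^{1/N}X$ gives $Y^2 = X(X^N - 1)$, of genus $g - 3\epsilon$, on which $\sigma^N$ is the hyperelliptic involution. The corresponding eigenvalues of $\sigma$ have order divisible by $8$. If $\epsilon = 1$, putting $x = q^{-1/7}X$ gives the genus-$3$ curve $Y^2 = X^{N + 1}(1 - X^7)$, on which $\sigma^2$ has order $7$.

Neither $8$ nor $7$ divides $q \pm 1$, so (\ref{eq frob}) excludes stable lines and nondegenerate planes for $\ell \neq 7$. For $\ell = 7$, a stable nondegenerate plane would be a summand of the part of genus $3$. This is impossible, as that part is $\ff_7[T]/(T - 1)^6$ with $T = \sigma^2$. To exclude lines for $\ell = 7$ we use $q_7$, where the same computation gives $\sigma^{2g} = -1$, and we note that $-1$ is not a square in $\ff_7$.

Proposition \ref{prop criterion} now shows that the image modulo $\ell$ contains $\Sp_{2g}(\ff_\ell)$. No proper closed subgroup of $\Sp_{2g}(\zz_\ell)$ maps onto $\Sp_{2g}(\ff_\ell)$ \cite[Theorem 1]{LSTXlift}. Applying this to the closed commutator subgroup, and using the surjectivity of the cyclotomic character, proves the theorem for odd $\ell$.

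\textbf{Step 5: the prime $2$.} Inertia at $q_1$, $q_4$ and $q_7$ provides a transposition, a $5$-cycle and a $2g$-cycle in $\Gal(f)$. The congruence at $q_3$ shows that $f$ has no factor of degree $1$ or $2$, so the $2g$-cycle forces $\Gal(f)$ to be transitive. Call two roots equivalent if they are equal or if their transposition lies in $\Gal(f)$. The classes form a system of blocks of size at least $2$. Suppose that there is more than one block. A block containing a fixed point of the $2g$-cycle then consists of fixed points, so the blocks have size $2$. But a $5$-cycle preserves no partition into pairs. Hence there is one block, and $\Gal(f) = S_{2g + 2}$.

The Galois group of $f$ over $\qq(\mu_{2^{\infty}})$ is normal in $S_{2g + 2}$ and contains the transposition coming from inertia at $q_1$, so it is again $S_{2g + 2}$. Yelton has proved that for $g \geq 2$, a closed subgroup of $\Sp_{2g}(\zz_2)$ with modulo-$2$ image $S_{2g + 2}$ contains the kernel of reduction modulo $2$ \cite[Theorem 1.1(a)]{Yelton}. We apply this to the $2$-adic image of $J$ over $\qq(\mu_{2^{\infty}})$. Together with the surjectivity of the cyclotomic character, it gives the assertion for $\ell = 2$.
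\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} S. Anni and V. Dokchitser. Constructing hyperelliptic curves with surjective Galois representations. \textit{Trans. Amer. Math. Soc.} 373 (2020), 1477--1500.

\bibitem{BPR} M. Baker, S. Payne and J. Rabinoff. On the structure of non-Archimedean analytic curves. In \textit{Tropical and non-Archimedean geometry}, Contemp. Math. 605 (2013), 93--121.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud. \textit{N\'eron models}. Springer, 1990.

\bibitem{Dok} T. Dokchitser. Models of curves over discrete valuation rings. \textit{Duke Math. J.} 170 (2021), 2519--2574.

\bibitem{DDM} T. Dokchitser, V. Dokchitser and A. Morgan. Tate module and bad reduction. \textit{Proc. Amer. Math. Soc.} 149 (2021), 1361--1372.

\bibitem{Goodman} P. Goodman. Superelliptic curves with large Galois images. arXiv:2011.14461.

\bibitem{Greicius} A. Greicius. Elliptic curves with surjective adelic Galois representations. \textit{Experiment. Math.} 19 (2010), 495--507.

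\bibitem{GL} Q. Greicius and A. Landesman. An explicit abelian surface with maximal Galois action. arXiv:1804.00032.

\bibitem{SGA7} A. Grothendieck. \textit{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 I). Lecture Notes in Math. 288, Springer, 1972.

\bibitem{Hall} C. Hall. An open-image theorem for a general class of abelian varieties. \textit{Bull. Lond. Math. Soc.} 43 (2011), 703--711.

\bibitem{Kon} A. Konstantinou. Curves with absolutely irreducible Tate modules over $p$-adic fields. arXiv:2611.09393.

\bibitem{LSTXlift} A. Landesman, A. Swaminathan, J. Tao and Y. Xu. Lifting subgroups of symplectic groups over $\zz/\ell\zz$. arXiv:1607.04698.

\bibitem{LSTXfamilies} A. Landesman, A. Swaminathan, J. Tao and Y. Xu. Surjectivity of Galois representations in rational families of abelian varieties (with an appendix by D. Lombardo). \textit{Algebra Number Theory} 13 (2019), 995--1038.

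\bibitem{LSTXhyp} A. Landesman, A. Swaminathan, J. Tao and Y. Xu. Hyperelliptic curves with maximal Galois action on the torsion points of their Jacobians. arXiv:1705.08777.

\bibitem{LM} C. Lehr and M. Matignon. Wild monodromy and automorphisms of curves. \textit{Duke Math. J.} 135 (2006), 569--586.

\bibitem{McL67} J. McLaughlin. Some groups generated by transvections. \textit{Arch. Math.} 18 (1967), 364--368.

\bibitem{McL69} J. McLaughlin. Some subgroups of $\SL_n(\ff_2)$. \textit{Illinois J. Math.} 13 (1969), 108--115.

\bibitem{Mumford} D. Mumford. Prym varieties I. In \textit{Contributions to analysis}, Academic Press, 1974, 325--350.

\bibitem{Serre} J.-P. Serre. Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques. \textit{Invent. Math.} 15 (1972), 259--331.

\bibitem{Yelton} J. Yelton. Lifting images of standard representations of symmetric groups. arXiv preprint, 2019.

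\bibitem{Zywina} D. Zywina. An explicit Jacobian of dimension 3 with maximal Galois action. arXiv:1508.07655.

\end{thebibliography}

\end{document}
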